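\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate,array}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Mass-Supercritical Half-Wave Equations with a Point Interaction]
{Mass-Supercritical Half-Wave Equations with a Point Interaction: Unconditional Uniqueness and Well-Posedness}
\author{Claude}
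\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the half-wave equation on the line with nonlinearity
\(\pm|u|^{p-1}u\), with or without a renormalized point interaction. We prove
that it is unconditionally well-posed in the energy space for \(1<p\leq4\),
and globally so in the defocusing case. Uniqueness in the energy space was
known up to the mass-critical power \(p=3\) and was open beyond it, even for
the free equation. For every \(p>4\) we prove unconditional local
well-posedness in a space that differs from the energy space by a power of a
logarithm. In both results, uniqueness holds among all solutions bounded in
\(L^2\cap\BMO\).
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:evolution}
 \left\{
 \begin{array}{@{}l@{}}
  i\partial_t u=|D|_\alpha u+\sigma|u|^{p-1}u,\\
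  u(0,x)=u_0(x),
 \end{array}
 \right.
 \qquad (t,x)\in\R\times\R,
\end{equation}
where \(p>1\), and \(\sigma=1\) (defocusing) or \(\sigma=-1\) (focusing).
For \(\alpha\in\R\), the operator \(|D|_\alpha\) is the half-Laplacian with a
point interaction at the origin. We also allow \(\alpha=\infty\), which stands
for the free operator \(|D|\). The mass-critical power is \(p=3\).

Let us recall the linear operator, following \cite{MS} and \cite{JW}. Our
Fourier transform is \(\widehat f(\xi)=\int e^{-ix\xi}f(x)\dd x\). For
\(\alpha\in\R\), put
\[
 \lambda:=2e^{-\pi\alpha},\qquad G:=(|D|+\lambda)^{-1}\delta_0,\qquad
 S:=|D|_\alpha+\lambda .
\]
The Green function \(G\) has a logarithmic singularity at the origin. The
operator \(S\) is given by
\begin{equation}\label{eq:domain}
\begin{gathered}
 \Dom(S)=\Bigl\{\phi+qG:\ \phi\in H^1(\R),\ q\in\C,\
 \phi(0)=\frac{\log2}{\pi}\,q\Bigr\},\\
 S(\phi+qG)=(|D|+\lambda)\phi .
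\end{gathered}
\end{equation}
It is self-adjoint in \(L^2(\R)\), and \(S\geq\lambda/2\). Its form domain is
the energy space \(X_\alpha=H^{1/2}(\R)\dotplus\C G\), with norm
\begin{equation}\label{eq:norm}
 \norm{u}_{X_\alpha}^2=\norm{S^{1/2}u}_2^2
 =\norm{|D|^{1/2}\phi}_2^2+\lambda\norm\phi_2^2+\frac{\log2}{\pi}|q|^2,
 \qquad u=\phi+qG .
\end{equation}
One calls \(\phi\) the regular part of \(u\) and \(q\) its charge. When
\(\alpha=\infty\) we take \(\lambda=1\), \(S=|D|+1\) and
\(X_\infty=H^{1/2}(\R)\), and all charges are zero.

For the free cubic equation, Krieger, Lenzmann and Rapha\"el \cite{KLR} proved
well-posedness in \(H^{1/2}(\R)\) by a Yudovich argument. Ozawa and Visciglia
\cite{OV} treated the free quartic equation for data in \(H^1(\R)\). Using a
modified energy, they showed that the solution persists as long as its
\(H^{1/2}\)-norm stays bounded. Bellazzini, Georgiev and Visciglia \cite{BGV}
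point out that no global existence result is available for \(p>4\). Their
stability theorem for the quartic semirelativistic equation is restricted to
\(H^1\) perturbations, for lack of a Cauchy theory in the energy space.

The point interaction was recently taken up by Ju and Wei \cite{JW}. For
\(p=3\), \(\sigma=-1\) and \(\alpha\in\R\), they proved well-posedness in
\(X_\alpha\) with unconditional uniqueness, by combining localized Kato
smoothing with Osgood's lemma. At the end of their Section~3 they observe that
both their argument and that of \cite{KLR} stop at \(p=3\), and they state
unconditional uniqueness for mass-supercritical powers as an open problem. We
solve this problem for \(3<p\leq4\), and up to a logarithm for all larger
powers.

To state the results, write \(F(z):=\sigma|z|^{p-1}z\), and define the mass
and the energy by
\[
 M(u):=\norm u_2^2,\qquad
 E_\alpha(u):=\frac12\norm u_{X_\alpha}^2-\frac\lambda2\norm u_2^2
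 +\frac{\sigma}{p+1}\norm u_{p+1}^{p+1}.
\]
Let \(\mu_*\) be the mass of the ground state of \((|D|+1)Q=Q^3\), and let
\(X_\alpha^*\) be the anti-dual of \(X_\alpha\).

\begin{definition}[Weak solution]\label{def:weak}
A weak solution of \eqref{eq:evolution} on an interval \(J\) is a function
\(u\in C(J;L^2)\) such that \(\norm{u(t)}_{\BMO}\) is locally bounded on \(J\)
and
\[
 u(t)=e^{-i(t-t_0)|D|_\alpha}u(t_0)
 -i\int_{t_0}^te^{-i(t-s)|D|_\alpha}F(u(s))\dd s,\qquad t_0,t\in J.
\]
\end{definition}

Here \(F(u)\in C(J;L^2)\) by Lemma~\ref{lem:classical} below. Since
\(X_\alpha\subset\BMO\), this class contains every
\(u\in C(J;L^2)\cap L^\infty_{\rm loc}(J;X_\alpha)\) that solves the equation
in \(X_\alpha^*\). Indeed, the Duhamel formula follows on applying bounded
spectral projections of \(S\). In particular, the class contains the weak
energy solutions of \cite{JW}.

\begin{theorem}[Well-posedness in the energy space]\label{thm:energy}
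Let \(1<p\leq4\), \(\sigma=\pm1\) and \(\alpha\in\R\cup\{\infty\}\). For each
\(u_0\in X_\alpha\), problem \eqref{eq:evolution} has a maximal solution
\[
 u\in C((-T_-,T_+);X_\alpha)\cap C^1((-T_-,T_+);X_\alpha^*),
 \qquad T_\pm\in(0,\infty],
\]
with the following properties.
\begin{enumerate}[\upshape(i)]
\item Every weak solution with initial datum \(u_0\) agrees with \(u\) on their
common interval of existence.
\item Let \(u_0^j\to u_0\) in \(X_\alpha\), and let \(J\subset(-T_-,T_+)\) be
compact. For large \(j\) the solution \(u^j\) with datum \(u_0^j\) exists on
\(J\), and \(u^j\to u\) in \(C(J;X_\alpha)\).
\item \(M(u(t))\) and \(E_\alpha(u(t))\) do not depend on \(t\).
\item If \(T_\pm<\infty\), then \(\norm{u(t)}_{X_\alpha}\to\infty\) as
\(t\to\pm T_\pm\).
\item The solution is global and bounded in \(X_\alpha\) in each of the
following cases: \(\sigma=1\); \(p<3\); \(p=3\) and \(M(u_0)<\mu_*\);
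\(\norm{u_0}_{X_\alpha}\) is sufficiently small.
\end{enumerate}
\end{theorem}

\begin{remark}
The case \(p=3\), \(\sigma=-1\), \(\alpha\in\R\) is \cite[Theorem~1.1]{JW},
except that the uniqueness class is now larger. For \(3<p\leq4\) the theorem
is, to our knowledge, new also when \(\alpha=\infty\). In particular, the
defocusing quartic half-wave equation is globally well-posed in
\(H^{1/2}(\R)\).
\end{remark}

For larger powers we ask for a logarithmic rate of decay of the energy at high
frequencies. Given \(0<\beta<1\), let \(X_\alpha^\beta\) be the space of all
\(u=\phi+qG\in X_\alpha\) for which
\[
 \norm u_{X_\alpha^\beta}^2:=\norm u_{X_\alpha}^2
 +\sup_{k\geq1}k^\beta\int_{|\xi|\geq e^k}|\xi|\,|\widehat\phi(\xi)|^2\dd\xi
 <\infty .
\]
This space contains \(G\) when \(\alpha\in\R\), and it contains \(H^s(\R)\) for
every \(s>1/2\). It also contains unbounded regular parts, such as the one with
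\(\widehat\phi=\one_{|\xi|\geq e}|\xi|^{-1}(\log|\xi|)^{-(1+\beta)/2}\).

\begin{theorem}[Arbitrary powers]\label{thm:high}
Let \(p>4\), \(\sigma=\pm1\), \(\alpha\in\R\cup\{\infty\}\) and
\[
 \beta:=\frac{p-4}{p-2}.
\]
For each \(R\geq1\) there is \(T>0\) such that, whenever
\(\norm{u_0}_{X_\alpha^\beta}\leq R\), problem \eqref{eq:evolution} has a
solution
\[
 u\in C([-T,T];X_\alpha)\cap C^1([-T,T];X_\alpha^*),\qquad
 \sup_{|t|\leq T}\norm{u(t)}_{X_\alpha^\beta}<\infty .
\]
It conserves mass and energy, and it is the only weak solution with datum
\(u_0\). On this set of data, the map \(u_0\mapsto u\) is continuous from the
topology of \(X_\alpha\) to \(C([-T,T];X_\alpha)\).
\end{theorem}

In Theorem~\ref{thm:high}, no logarithmic condition is imposed on the competing
solution. The exponent \(\beta\) tends to zero as \(p\downarrow4\), so the two
theorems join continuously. We do not know whether one can take \(\beta=0\) for
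some \(p>4\). That part of the problem posed in \cite{JW} remains open.

We now describe the proof of uniqueness. Let \(w\) be the difference of two
solutions, and suppose \(\norm w_2\approx e^{-L}\). Outside a negligible set,
the regular part of a finite-energy solution has size \(a\approx\sqrt L\). The
Yudovich argument bounds the growth rate of \(\norm w_2^2\) by \(a^{p-1}\),
and the argument closes if this rate is \(O(L)\). This forces \(p\leq3\). We
lower the rate to \(a^{p-2}\).

The leading term in \(\frac{\dd}{\dd t}\norm w_2^2\) has the form
\(\operatorname{Im}\int h(u)\overline w^2\), with \(h\) homogeneous of degree
\(p-1\). Split \(w=w_++w_-\) into positive and negative frequencies. The terms
containing \(\overline{w_\pm}^2\) are Hankel forms. They are controlled by the
BMO norm of \(h(u)\), which costs one power of \(a\) less than its supremum.
The use of Hankel operators and BMO to save a power in an \(L^2\) difference
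estimate comes from the work of G\'erard and Koch \cite{GK} on the cubic
Szeg\H o equation; see also \cite{Th}.

Two further terms have no counterpart in the Szeg\H o equation: the mixed term
\(\overline{w_+}\,\overline{w_-}\) and the contribution of the singular part
\(qG\). For both we use that \(w_+\) and \(w_-\) travel in opposite directions
and cross the origin with unit speed. We show that the classical bilinear
estimate for transversal waves on the line survives the point interaction, up
to a logarithmic weight. The only spectral input is a bound of Kato smoothing
type \cite{Kato} for the charge. The idea of treating the singular part by a
smoothing estimate is due to \cite{JW}. Finally, for \(p>4\), we propagate the
\(X_\alpha^\beta\)-norm by a commutator estimate for the energy flux, in the
manner of Constantin, E and Titi \cite{CET}. We average in time instead of
space, because time averages commute with \(|D|_\alpha\).

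Section~\ref{sec:prelim} collects the inequalities we need.
Section~\ref{sec:unique} contains the estimates along characteristics and the
proof of uniqueness. Section~\ref{sec:flow} constructs the flow and proves
Theorem~\ref{thm:energy}. Section~\ref{sec:high} proves Theorem~\ref{thm:high}.

\section{Preliminaries}\label{sec:prelim}

We write \(\langle f,g\rangle=\int\overline fg\dd x\). The projections onto
positive and negative frequencies are \(\Pi_\pm\), and \(f_\pm:=\Pi_\pm f\).
Constants may always depend on \(\alpha\) and \(p\). We set
\[
 \ell(x):=1+\log_+\frac1{|x|},\qquad \nu:=\max\{1,p-2\},\qquad
 Y:=\begin{cases}X_\alpha,&p\leq4,\\ X_\alpha^\beta,&p>4,\end{cases}
\]
with \(\beta\) as in Theorem~\ref{thm:high}. After multiplying \(u\) by
\(e^{-i\lambda t}\), we may and do work with the equivalent equation
\begin{equation}\label{eq:shifted}
 i\partial_tu=Su+F(u).
\end{equation}
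This equation is invariant under \(u(t)\mapsto\overline{u(-t)}\), so estimates
for positive times also apply to negative times.

We use two known facts about BMO. The first is a consequence of the
John--Nirenberg inequality, see \cite{KW}. The second is the duality between
the Hardy space \(\mathcal H^1\) and BMO \cite{FS}, applied to
\(f^2\in\mathcal H^1\).

\begin{lemma}\label{lem:classical}
There is an absolute constant \(C\) with the following properties.
\begin{enumerate}[\upshape(i)]
\item If \(f\in L^2\cap\BMO\) and \(2\leq r<\infty\), then
\begin{equation}\label{eq:interp}
 \norm f_r\leq Cr\norm f_2^{2/r}\norm f_{\BMO}^{1-2/r}.
\end{equation}
\item If \(b\in L^\infty\), \(f\in L^2\), and \(\widehat f\) is supported in
\([0,\infty)\) or in \((-\infty,0]\), then
\begin{equation}\label{eq:hankel}
 \Bigl|\int_\R bf^2\dd x\Bigr|\leq C\norm b_{\BMO}\norm f_2^2 .
\end{equation}
\end{enumerate}
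\end{lemma}

For \(k\geq1\), let \(\phi^{(k)}\) be the part of \(\phi\) with frequencies
\(|\xi|<e^k\).

\begin{lemma}\label{lem:embed}
Every \(u=\phi+qG\in X_\alpha\) satisfies
\begin{equation}\label{eq:embed}
 \norm u_2+\norm u_{\BMO}\leq C\norm u_{X_\alpha},\qquad
 |qG(x)|\leq C\norm u_{X_\alpha}\ell(x).
\end{equation}
If \(u\in Y\), then
\begin{equation}\label{eq:Lr}
 \norm\phi_r\leq Cr^{1/\nu}\norm u_Y,\qquad 2\leq r<\infty .
\end{equation}
If \(p>4\) and \(u\in Y\), then also
\(\norm{\phi^{(k)}}_\infty\leq Ck^{(1-\beta)/2}\norm u_Y\).
\end{lemma}

\begin{proof}
The formula \(G(x)=\frac1\pi\int_0^\infty e^{-\lambda t}t(t^2+x^2)^{-1}\dd t\)
shows that \(G-\ell/\pi\) is bounded; see \cite[Lemma~2.2]{JW}. Since
\(\ell\in\BMO\) and \(H^{1/2}\subset\BMO\), we obtain \eqref{eq:embed} from
\eqref{eq:norm}. The Hausdorff--Young and H\"older inequalities give the
familiar bound
\begin{equation}\label{eq:sobolev}
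 \norm\phi_r\leq C\sqrt r\,\norm\phi_{H^{1/2}} .
\end{equation}
This proves \eqref{eq:Lr} for \(p\leq4\), where \(\nu\leq2\).

Let \(p>4\) and \(\norm u_Y=1\). Then \((1-\beta)/2=1/\nu\). For \(k\geq2\),
the Cauchy--Schwarz inequality gives
\[
 \int_{e^{k/2}\leq|\xi|<e^k}|\widehat\phi|\dd\xi\leq Ck^{1/2}k^{-\beta/2}.
\]
Summing over \(k,k/2,k/4,\dots\), we get
\(\norm{\phi^{(k)}}_\infty\leq Ck^{(1-\beta)/2}\). Interpolation with \(L^2\)
yields \(\norm{\phi^{(r)}}_r\leq Cr^{(1-\beta)/2}\). The same bound holds for
\(\phi-\phi^{(r)}\) by \eqref{eq:sobolev}, because its \(H^{1/2}\)-norm is at
most \(Cr^{-\beta/2}\).
\end{proof}

Solutions will be constructed from the truncated nonlinearities
\[
 F_n(z):=\frac{F(z)}{1+|z|^{p-1}/n},\qquad
 V_n(z):=\int_0^{|z|}F_n(s)\dd s,\qquad n\in\mathbb N\cup\{\infty\},
\]
where \(F_\infty=F\). We put
\[
 \mathcal E_n(u):=\frac12\norm u_{X_\alpha}^2+\int_\R V_n(u)\dd x,
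\]
so that \(\mathcal E_\infty=E_\alpha+\frac\lambda2M\). Derivatives of \(F_n\)
are taken in the real sense.

\begin{lemma}\label{lem:nonlinear}
For finite \(n\), the function \(F_n\) is globally Lipschitz. Uniformly in
\(n\in\mathbb N\cup\{\infty\}\) and \(z,w\in\C\),
\begin{align}
 |F_n(z+w)-F_n(z)|&\leq C(|z|+|z+w|)^{p-1}|w|,\label{eq:first}\\
 |F_n(z+w)-F_n(z)-F_n'(z)w|&\leq C\bigl((1+|z|)^\nu|w|^2+|w|^p\bigr).
 \label{eq:second}
\end{align}
If \(\norm u_{X_\alpha},\norm v_{X_\alpha}\leq R\), then
\begin{equation}\label{eq:ball}
\begin{gathered}
 \norm{F_n(u)}_2\leq C_R,\qquad
 \norm{V_n(u)-V_n(v)}_1\leq C_R\norm{u-v}_2,\\
 \norm{F_n(u)-F(u)}_2+\norm{V_n(u)-V_\infty(u)}_1\leq C_R/n .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
For \(j=0,1,2\) and \(z\neq0\), the \(j\)-th derivatives of \(F_1\) are bounded
by \(C\min\{|z|^{p-j},|z|^{1-j}\}\). Moreover,
\(F_n(z)=n^{p/(p-1)}F_1(n^{-1/(p-1)}z)\). Hence \(F_n\) is Lipschitz for finite
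\(n\), and its \(j\)-th derivatives are bounded by \(C|z|^{p-j}\) uniformly in
\(n\). This gives \eqref{eq:first}. It also gives
\begin{equation}\label{eq:derivative}
 |F_n'(z)-F_n'(z')|\leq
 \begin{cases}
 C(|z|+|z'|)^{p-2}|z-z'|,&p\geq2,\\
 C|z-z'|^{p-1},&p<2,
 \end{cases}
\end{equation}
from which \eqref{eq:second} follows. For \eqref{eq:ball}, use
\(|F_n(z)|\leq|z|^p\), \(|F_n(z)-F(z)|\leq|z|^{2p-1}/n\) and the embeddings
\(X_\alpha\subset L^r\), \(2\leq r<\infty\).
\end{proof}

\section{Unconditional uniqueness}\label{sec:unique}

In this section \(p>1\) is arbitrary. We work under the following assumptions.
Let \(0<T\leq1\) and \(1\leq R\leq K\). Let \(u,v\in C([0,T];L^2)\) satisfy,
for all \(t\in[0,T]\),
\begin{gather}
 \norm{u(t)}_2+\norm{u(t)}_{\BMO}+\norm{v(t)}_2+\norm{v(t)}_{\BMO}\leq R,
 \label{eq:H1}\\
 \norm{(|u(t)|-R\ell)_+}_r\leq Kr^{1/\nu},\qquad 2\leq r<\infty .
 \label{eq:H2}
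\end{gather}
In \eqref{eq:H2}, the subscript \(+\) denotes the positive part. Suppose that
\(w:=v-u\) solves
\begin{equation}\label{eq:H3}
 i\partial_tw=Sw+F_n(v)-F_n(u)+f_0
\end{equation}
in the Duhamel sense, for some \(n\in\mathbb N\cup\{\infty\}\) and
\(f_0\in L^1(0,T;L^2)\). Put
\[
 \eta:=\norm{w(0)}_2+\norm{f_0}_{L^1(0,T;L^2)} .
\]
Condition \eqref{eq:H2} involves only \(u\). By Lemma~\ref{lem:embed}, it holds
as soon as
\begin{equation}\label{eq:RK}
 R\geq C\sup_t\norm{u(t)}_{X_\alpha}
 \quad\text{and}\quad K\geq C\sup_t\norm{u(t)}_Y .
\end{equation}
Our goal is the following stability estimate.

\begin{proposition}\label{prop:stability}
Assume \eqref{eq:H1}--\eqref{eq:H3} with \(n=\infty\). There is
\(C=C(\alpha,p,R)\) such that
\[
 \norm{w(t)}_2\leq C\eta^{1/2}
 \qquad\text{for }0\leq t\leq\min\{T,(CK^\nu)^{-1}\}.
\]
\end{proposition}

\begin{corollary}\label{cor:unique}
Let \(u\) and \(v\) be weak solutions on an interval \(J\) which agree at one
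time. If \(u\) is locally bounded in \(Y\), then \(u=v\) on \(J\).
\end{corollary}

\begin{proof}
On a compact subinterval, \eqref{eq:H1} and \eqref{eq:H2} hold with fixed
\(R\) and \(K\). Apply Proposition~\ref{prop:stability} with \(\eta=0\)
finitely many times, in both time directions.
\end{proof}

\subsection{Estimates along characteristics}

We begin with the charge of a linear solution.

\begin{lemma}\label{lem:charge}
Let \(\psi\in\Dom(S)\), and let \(q(t)\) be the charge of
\(e^{-it|D|_\alpha}\psi\). Then \(\norm q_{L^2(0,1)}\leq C\norm\psi_2\).
\end{lemma}

\begin{proof}
We may assume \(\alpha\in\R\). By \eqref{eq:domain}, an element of \(\Dom(S)\)
with charge \(q\) satisfies
\begin{equation}\label{eq:distribution}
 |D|_\alpha u=|D|u-q\delta_0\qquad\text{in }H^{-1}(\R).
\end{equation}
Let \(\operatorname{Im}z=\lambda\), and write
\((|D|_\alpha-z)^{-1}\psi=\phi_z+q_zG\). Then \eqref{eq:distribution} gives
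\[
 \widehat{\phi_z}(\xi)=\frac{\widehat\psi(\xi)}{|\xi|-z}
 +q_z\Bigl(\frac1{|\xi|-z}-\frac1{|\xi|+\lambda}\Bigr).
\]
Integrate in \(\xi\) and use the boundary condition in \eqref{eq:domain}. With
the principal branch of the logarithm, we find
\begin{equation}\label{eq:qz}
 \frac{q_z}{\pi}\log\Bigl(\frac{-2z}{\lambda}\Bigr)
 =\frac1{2\pi}\int_\R\frac{\widehat\psi(\xi)}{|\xi|-z}\dd\xi .
\end{equation}
Since \(|z|\geq\lambda\), the logarithm has modulus at least \(\log2\).

The charge is a continuous functional on \(X_\alpha\). Hence \(q(t)\) is
bounded and continuous, and \(q_z=i\int_0^\infty e^{izt}q(t)\dd t\). Likewise,
the right side of \eqref{eq:qz} equals \(i\int_0^\infty e^{izt}q^0(t)\dd t\),
where \(q^0(t):=\psi_+(-t)+\psi_-(t)\). Plancherel's theorem on the line
\(\operatorname{Im}z=\lambda\) now gives
\[
 \norm{e^{-\lambda t}q}_{L^2(0,\infty)}
 \leq\frac{\pi}{\log2}\norm{e^{-\lambda t}q^0}_{L^2(0,\infty)}
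 \leq C\norm\psi_2 .\qedhere
\]
\end{proof}

The next lemma says that, up to the weight \(\ell\), the two halves of a linear
solution are dominated by traveling waves.

\begin{lemma}\label{lem:traveling}
For every \(\psi\in\Dom(S)\) there are nonnegative functions \(W_\pm\) with
\(\norm{W_\pm}_2\leq C\norm\psi_2\) such that, for \(0\leq t\leq1\) and almost
every \(x\),
\[
 |\Pi_\pm e^{-itS}\psi(x)|\leq\ell(x)W_\pm(x\mp t).
\]
\end{lemma}

\begin{proof}
The reflection \(x\mapsto-x\) commutes with \(S\) and exchanges \(\Pi_+\) and
\(\Pi_-\), so it suffices to treat \(\Pi_+\). We may also replace \(S\) by
\(|D|_\alpha\). Let \(q(t)\) be as in Lemma~\ref{lem:charge}. By
\eqref{eq:distribution}, the Fourier transform of \(e^{-it|D|_\alpha}\psi\) at
\(\xi>0\) equals
\[
 e^{-it\xi}\widehat\psi(\xi)+i\int_0^tq(s)e^{-i(t-s)\xi}\dd s .
\]
Put \(\kappa(x):=q(-x)\one_{(-1,0)}(x)\) and \(\kappa_t(x):=\kappa(x-t)\). For
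\(0\leq t\leq1\), the last formula reads
\[
 \Pi_+e^{-it|D|_\alpha}\psi
 =\psi_+(\cdot-t)+i\,\Pi_+\bigl[\one_{(0,\infty)}\kappa_t\bigr].
\]
Off the diagonal, the kernel of \(\Pi_+\) has modulus \((2\pi|x-y|)^{-1}\). For
\(x<0\) we use this directly. For \(x>0\) we first write
\(\one_{(0,\infty)}\kappa_t=\kappa_t-\one_{(-\infty,0)}\kappa_t\). In both
cases,
\[
 \bigl|\Pi_+[\one_{(0,\infty)}\kappa_t](x)\bigr|
 \leq|\Pi_+\kappa(x-t)|
 +\int_{|x-y|\geq|x|}\frac{|\kappa_t(y)|}{|x-y|}\dd y .
\]
Split the integral into the shells \(2^j\leq|x-y|<2^{j+1}\). Each shell
contributes at most \(4\mathcal M\kappa(x-t)\), where \(\mathcal M\) is the
Hardy--Littlewood maximal operator. At most \(C\ell(x)\) shells with \(j<0\)
occur. At most two shells with \(j\geq0\) occur, because \(\kappa_t\) is
supported in an interval of length one. Thus we can take
\[
 W_+:=|\psi_+|+|\Pi_+\kappa|+C\mathcal M\kappa .
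\]
The maximal theorem and Lemma~\ref{lem:charge} bound its \(L^2\)-norm.
\end{proof}

\begin{proposition}\label{prop:linear}
Let \(0<T\leq1\) and \(f\in L^1(0,T;L^2)\). Let \(w\) be the Duhamel solution
of \(i\partial_tw=Sw+f\) with \(w(0)\in L^2\), and put
\(Z:=\norm{w(0)}_2+\norm f_{L^1(0,T;L^2)}\). Then
\begin{align}
 \int_0^T\!\!\int_{|x|<\rho}|w|^2\dd x\dd t
 &\leq CZ^2\int_{|x|<\rho}\ell(x)^2\dd x\qquad(\rho>0),\label{eq:trace}\\
 \norm{\ell^{-2}w_+w_-}_{L^2((0,T)\times\R)}&\leq CZ^2 .\label{eq:bilinear}
\end{align}
\end{proposition}

\begin{proof}
Let \(\psi,\psi'\in\Dom(S)\), and let \(W_\pm,W'_\pm\) be given by
Lemma~\ref{lem:traveling}. Integrating first in \(t\), we obtain
\[
 \int_0^1\!\!\int_{|x|<\rho}|\Pi_\pm e^{-itS}\psi|^2\dd x\dd t
 \leq C\norm\psi_2^2\int_{|x|<\rho}\ell^2\dd x .
\]
The change of variables \((x-t,x+t)\) gives
\[
\begin{split}
 \norm{\ell^{-2}(\Pi_+e^{-itS}\psi)(\Pi_-e^{-itS}\psi')}_{L^2((0,1)\times\R)}
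 &\leq\norm{W_+(x-t)W_-'(x+t)}_{L^2(\R^2)}\\
 &\leq C\norm\psi_2\norm{\psi'}_2 .
\end{split}
\]
By Fatou's lemma, both bounds extend to \(\psi,\psi'\in L^2\). Put
\(\psi_s:=e^{isS}f(s)\). The Duhamel formula gives, almost everywhere on
\((0,T)\times\R\),
\[
 |w_\pm(t)|\leq|\Pi_\pm e^{-itS}w(0)|+\int_0^T|\Pi_\pm e^{-itS}\psi_s|\dd s .
\]
Minkowski's integral inequality completes the proof.
\end{proof}

\subsection{The difference estimate}

We return to the assumptions \eqref{eq:H1}--\eqref{eq:H3}. Until the end of the
section, constants may depend on \(R\), but not on \(K\), \(n\), \(T\) or the
parameter \(L\geq1\) introduced now. Set
\[
 a:=24KL^{1/\nu},\qquad U:=|u|+|v|,\qquad y(t):=\norm{w(t)}_2^2,\qquad
 \mathcal Y(t):=\int_0^ty(s)\dd s,
\]
\[
 Z(t):=\eta+\int_0^t\norm{F_n(v)-F_n(u)}_2\dd s .
\]
All error terms will be dominated by
\[
 \mathcal N:=(1+|u|)^\nu|w|^3+|w|^{p+1}+\one_{\{|u|>a\}}U^{\nu+1}|w|^2 .
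\]

\begin{lemma}\label{lem:errors}
For \(0\leq t\leq T\) and \(L\geq1\),
\begin{align}
 Z(t)^2&\leq C\bigl(\eta^2+L^{2p}\mathcal Y(t)+e^{-2L}\bigr),\label{eq:Z}\\
 \int_0^t\!\!\int_\R\mathcal N\dd x\dd s
 &\leq C\bigl(K^\nu L\,\mathcal Y(t)+L^{-1}\eta^2+e^{-2L}\bigr).\label{eq:N}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:interp} and \eqref{eq:H1}, we have \(\norm U_r\leq C_1r\) for
\(r\geq2\). At each time, define
\[
 B:=\{U>4eC_1L\}\cup\{|u|-R\ell>a/2\}.
\]
Chebyshev's inequality with exponent \(r=4L\) shows that each of the two sets
has measure at most \(e^{-4L}\). For the second set we use \eqref{eq:H2} and
\(a/2\geq eK(4L)^{1/\nu}\). By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:B}
 \int_B\bigl(U^{2p}+U^{\nu+3}\bigr)\dd x\leq C|B|^{1/2}\leq Ce^{-2L}.
\end{equation}
Outside \(B\) we have \(U\leq CL\). Since \(|w|\leq U\), it follows from
\eqref{eq:first} and \eqref{eq:B} that
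\[
 \norm{F_n(v)-F_n(u)}_2^2\leq CL^{2p-2}y+Ce^{-2L}.
\]
This proves \eqref{eq:Z}.

We turn to \eqref{eq:N}. By \eqref{eq:interp},
\(\norm w_3^3+\norm w_{p+1}^{p+1}\leq Cy\). Hence
\[
 \int_{\{|u|\leq a\}}(1+|u|)^\nu|w|^3\dd x+\int_\R|w|^{p+1}\dd x
 \leq Ca^\nu y\leq CK^\nu Ly .
\]
On \(\{|u|>a\}\) we have \((1+|u|)^\nu|w|^3\leq CU^{\nu+1}|w|^2\). It therefore
remains to integrate \(U^{\nu+1}|w|^2\) over this set. The part lying in \(B\)
is covered by \eqref{eq:B}. If \(|u|>a\) at a point \(x\notin B\), then
\(\ell(x)>a/(2R)\geq12L^{1/\nu}\), and so
\[
 |x|<\rho:=\exp(-L^{1/\nu}).
\]
The integral \(\int_{|x|<\rho}\ell^2\dd x\leq C\rho^{1/2}\) decays faster than
any power of \(L\). Thus \eqref{eq:trace}, applied on \([0,t]\), gives
\[
 \int_0^t\!\!\int_{\{|u|>a\}\setminus B}U^{\nu+1}|w|^2\dd x\dd s
 \leq CL^{\nu+1}\rho^{1/2}Z(t)^2\leq CL^{-2p-1}Z(t)^2 .
\]
Inserting \eqref{eq:Z}, we obtain \eqref{eq:N}.
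\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
The function \(e^{itS}w(t)\) is absolutely continuous with values in \(L^2\).
Therefore
\begin{equation}\label{eq:L2}
 y(t)=y(0)+2\int_0^t\operatorname{Im}\langle w,F(v)-F(u)+f_0\rangle\dd s .
\end{equation}
We have \(F'(z)w=g(z)w+h(z)\overline w\), where
\[
 g(z)=\sigma\,\frac{p+1}2|z|^{p-1}\in\R,\qquad
 h(z)=\sigma\,\frac{p-1}2|z|^{p-3}z^2 .
\]
Let \(\pi_a\) be the nearest-point projection of \(\C\) onto \(\{|z|\leq a\}\),
and put \(b:=h(\pi_a(u))\). Then
\(|h(u)-b|\leq C\one_{\{|u|>a\}}U^{\nu+1}\), because \(p-1\leq\nu+1\) and
\(a\geq1\). Since \(g\) is real, \eqref{eq:second} yields the pointwise bound
\begin{equation}\label{eq:pointwise}
 \bigl|\operatorname{Im}\bigl(\overline w(F(v)-F(u))\bigr)
 -\operatorname{Im}(b\overline w^2)\bigr|\leq C\mathcal N .
\end{equation}
We expand
\(\overline w^2=\overline{w_+}^2+\overline{w_-}^2
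+2\overline{w_+}\,\overline{w_-}\) and estimate the terms separately.

\smallskip
\noindent\emph{The Hankel terms.}
The map \(\pi_a\) is \(1\)-Lipschitz, so \eqref{eq:derivative} gives
\[
 |b(x)-b(x')|\leq Ca^\nu\bigl(1+|u(x)-u(x')|\bigr).
\]
Averaging over \(x,x'\) in an interval, we get
\(\norm b_{\BMO}\leq Ca^\nu\leq CK^\nu L\). By \eqref{eq:hankel},
\begin{equation}\label{eq:pure}
 \Bigl|\int_\R b\,\overline{w_\pm}^2\dd x\Bigr|\leq CK^\nu Ly .
\end{equation}

\smallskip
\noindent\emph{The mixed term.}
Fix \(d\geq2p\) with \(m:=(d+1)(p-1)\geq2\). Distinguishing whether
\(|u|^{p-1}\leq L\) or not, we have
\[
 |b|\leq C|u|^{p-1}\leq CL+CL^{-d}|u|^{m}.
\]
By \eqref{eq:interp} and \(\ell^2\in L^4+L^\infty\), the function
\(\ell^2|u|^m\) is bounded in \(L^2(\R)\) uniformly in time. The
Cauchy--Schwarz inequality, \eqref{eq:bilinear} and \eqref{eq:Z} now give
\begin{equation}\label{eq:mixed}
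\begin{split}
 \int_0^t\!\!\int_\R|b||w_+||w_-|\dd x\dd s
 &\leq CL\mathcal Y(t)+CL^{-2p}Z(t)^2\\
 &\leq C\bigl(L\mathcal Y(t)+\eta^2+e^{-2L}\bigr).
\end{split}
\end{equation}

\smallskip
\noindent\emph{Conclusion.}
The term with \(f_0\) in \eqref{eq:L2} is at most
\(\frac12\sup_{[0,t]}y+2\eta^2\). Combining this with \eqref{eq:N} and
\eqref{eq:pointwise}--\eqref{eq:mixed}, we obtain
\[
 \sup_{[0,t]}y\leq C_2\bigl(\eta^2+e^{-2L}\bigr)+C_2K^\nu L\int_0^ty(s)\dd s .
\]
For \(t\leq(C_2K^\nu)^{-1}\), Gronwall's inequality gives
\[
 y(t)\leq C_2\bigl(\eta^2e^{L}+e^{-L}\bigr)\qquad\text{for every }L\geq1 .
\]
If \(\eta=0\), let \(L\to\infty\). If \(0<\eta\leq e^{-1}\), choose
\(L=\log(1/\eta)\). If \(\eta>e^{-1}\), the claim follows from \eqref{eq:H1}.
\end{proof}

\begin{remark}
If \(p\leq3\), then \(\nu=1\), and \eqref{eq:H2} follows from \eqref{eq:H1} and
\eqref{eq:interp}. In this range, any two weak solutions with the same datum
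coincide, even when neither has finite energy.
\end{remark}

\section{Well-posedness for the Cauchy problem}\label{sec:flow}

\subsection{Local well-posedness}

Given \(u_0\in X_\alpha\) and \(n\in\mathbb N\), consider
\begin{equation}\label{eq:approx}
 i\partial_tu_n=Su_n+F_n(u_n),\qquad u_n(0)=\one_{[0,n]}(S)u_0 .
\end{equation}
The nonlinearity is globally Lipschitz on \(L^2\), and the datum belongs to
\(\Dom(S)\). By \cite[Theorem~3.3.1]{Caz}, there is a unique solution
\(u_n\in C(\R;\Dom(S))\cap C^1(\R;L^2)\), and it conserves \(M\) and
\(\mathcal E_n\).

\begin{lemma}\label{lem:uniform}
Let \(p>1\) and \(R\geq1\). There are \(T_R\in(0,1]\) and \(C_R\) such that, if
\(\norm{u_0}_{X_\alpha}\leq R\), then for all \(n\) and all
\(s,t\in[-T_R,T_R]\),
\begin{gather}
 \norm{u_n(t)}_{X_\alpha}\leq2R,\qquad
 \norm{u_n(t)-e^{-i(t-s)S}u_n(s)}_2\leq C_R|t-s|,\label{eq:uniform1}\\
 \norm{u_n(t)-u_n(s)}_2
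 +\bigl|\norm{u_n(t)}_{X_\alpha}^2-\norm{u_n(s)}_{X_\alpha}^2\bigr|
 \leq C_R|t-s|^{1/2}.\label{eq:uniform2}
\end{gather}
\end{lemma}

\begin{proof}
Consider an interval containing \(0\), contained in \([-1,1]\), on which
\(\norm{u_n}_{X_\alpha}\leq2R\). There the second bound in \eqref{eq:uniform1}
follows from the Duhamel formula and \eqref{eq:ball}. Since
\(\norm{(e^{-itS}-1)\psi}_2\leq C|t|^{1/2}\norm\psi_{X_\alpha}\), we obtain the
first part of \eqref{eq:uniform2}. The second part follows from the
conservation of \(\mathcal E_n\) and \eqref{eq:ball}. In particular,
\(\norm{u_n(t)}_{X_\alpha}^2\leq R^2+C_R|t|^{1/2}\). If \(C_RT_R^{1/2}\leq R^2\),
a continuity argument shows that the interval can be taken to be
\([-T_R,T_R]\).
\end{proof}

The local theory for all powers rests on the following property.
\begin{itemize}
\item[(B)] For every \(R\geq1\) there are \(T>0\) and \(R'\) such that
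\(\norm{u_0}_Y\leq R\) implies \(\norm{u_n(t)}_Y\leq R'\) for all \(n\) and all
\(|t|\leq T\).
\end{itemize}
For \(p\leq4\), this is contained in Lemma~\ref{lem:uniform}. For \(p>4\), it is
proved in Section~\ref{sec:high}.

\begin{proposition}\label{prop:local}
Assume {\upshape(B)}. For every \(R\geq1\) there is \(T=T(R)>0\) such that each
datum with \(\norm{u_0}_Y\leq R\) gives rise to a solution
\[
 u\in C([-T,T];X_\alpha)\cap C^1([-T,T];X_\alpha^*)
\]
of \eqref{eq:shifted}, with \(\norm{u(t)}_Y\leq R'\). It is the only weak
solution with datum \(u_0\), and it conserves mass and energy. If
\(\norm{u_0^j}_Y\leq R\) and \(u_0^j\to u_0\) in \(X_\alpha\), then the
corresponding solutions converge to \(u\) in \(C([-T,T];X_\alpha)\).
\end{proposition}

\begin{proof}
\emph{Existence and uniqueness.}
By (B) and \eqref{eq:RK}, any pair \((u_n,u_m)\) satisfies \eqref{eq:H1} and
\eqref{eq:H2} with constants depending only on \(R'\). We decrease \(T\) so
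that Proposition~\ref{prop:stability} covers \([0,T]\) for these constants. The
difference \(u_m-u_n\) solves \eqref{eq:H3} with the nonlinearity \(F\) and
\[
 f_0=\bigl(F_m(u_m)-F(u_m)\bigr)-\bigl(F_n(u_n)-F(u_n)\bigr).
\]
By \eqref{eq:ball}, \(\eta\to0\) as \(m,n\to\infty\). Hence \(u_n\) converges in
\(C([-T,T];L^2)\) to some \(u\). By \eqref{eq:interp}, it also converges in
\(C([-T,T];L^r)\) for \(2\leq r<\infty\). At each time, \(u_n(t)\) converges
weakly in \(X_\alpha\), and lower semicontinuity gives
\(\norm{u(t)}_Y\leq R'\). Passing to the limit in the Duhamel formula, we see
that \(u\) is a weak solution. It is unique by Corollary~\ref{cor:unique}.

\smallskip
\noindent\emph{Conservation laws and continuity in time.}
The mass is conserved because of the convergence in \(L^2\). By \eqref{eq:ball}
and lower semicontinuity,
\[
 \mathcal E_\infty(u(t))\leq\liminf_{n\to\infty}\mathcal E_n(u_n(t))
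 =\lim_{n\to\infty}\mathcal E_n(u_n(0))=\mathcal E_\infty(u_0).
\]
Let \(t_0,t_1\in[-T,T]\) with \(|t_1-t_0|\leq T(R')\). By uniqueness, \(u\)
agrees between these times with the solution constructed from \(u(t_0)\). Thus
\(\mathcal E_\infty(u(t_1))\leq\mathcal E_\infty(u(t_0))\). Exchanging \(t_0\)
and \(t_1\), we conclude that the energy is constant. Consequently,
\begin{equation}\label{eq:normidentity}
 \norm{u(t)}_{X_\alpha}^2=2\mathcal E_\infty(u_0)-2\int_\R V_\infty(u(t))\dd x
\end{equation}
is continuous in \(t\). As \(u\) is weakly continuous in \(X_\alpha\), it is
strongly continuous. The equation then gives \(u\in C^1([-T,T];X_\alpha^*)\).

\smallskip
\noindent\emph{Continuous dependence.}
By Proposition~\ref{prop:stability}, the solutions \(u^j\) converge to \(u\) in
\(C([-T,T];L^2)\). Let \(t_j\to t\). Then \(u^j(t_j)\to u(t)\) strongly in
\(L^2\) and weakly in \(X_\alpha\). By \eqref{eq:normidentity} and
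\eqref{eq:ball}, the \(X_\alpha\)-norms converge as well. Hence
\(u^j(t_j)\to u(t)\) in \(X_\alpha\). Since \([-T,T]\) is compact, the
convergence \(u^j\to u\) in \(X_\alpha\) is uniform in time.
\end{proof}

\subsection{Global continuation}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Here \(Y=X_\alpha\) and (B) holds. Proposition~\ref{prop:local} and
Corollary~\ref{cor:unique} give a maximal solution satisfying (i) and (iii).
The local existence time depends only on a bound for the \(X_\alpha\)-norm. If
\(T_+<\infty\) and \(\norm{u(t_j)}_{X_\alpha}\) were bounded along some
sequence \(t_j\uparrow T_+\), we could therefore extend \(u\) past \(T_+\). The
same applies at \(-T_-\), which proves (iv). For (ii), we may assume that \(J\)
is an interval containing \(0\). Put \(R:=1+\sup_J\norm{u(t)}_{X_\alpha}\),
divide \(J\) into finitely many intervals of length at most \(T(R)\), and apply
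the last part of Proposition~\ref{prop:local} on each in turn.

For (v), it suffices by (iv) to bound \(\norm{u(t)}_{X_\alpha}\). If
\(\sigma=1\), then \(\norm{u(t)}_{X_\alpha}^2\leq2\mathcal E_\infty(u_0)\). In
general, \eqref{eq:normidentity}, \eqref{eq:interp} and \eqref{eq:embed} give
\[
 \norm{u(t)}_{X_\alpha}^2\leq2\mathcal E_\infty(u_0)
 +CM(u_0)\norm{u(t)}_{X_\alpha}^{p-1}.
\]
This bounds the norm for all data when \(p<3\). By a continuity argument, it
also bounds the norm for small data when \(p\geq3\). Finally, let \(p=3\),
\(\sigma=-1\) and \(m<\mu_*\). Then there are \(c_m,C_m>0\) such that
\[
 E_\alpha(v)+C_m\geq c_m\norm v_{X_\alpha}^2
 \qquad\text{whenever }v\in X_\alpha,\ M(v)\leq m .
\]
For \(\alpha\in\R\) this is \cite[Lemma~2.6]{JW}. For \(\alpha=\infty\) it
follows from the sharp Gagliardo--Nirenberg inequality
\(\norm v_4^4\leq2\mu_*^{-1}\norm{|D|^{1/2}v}_2^2\norm v_2^2\), see \cite{KLR}.
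The conservation laws finish the proof.
\end{proof}

\section{Powers above four}\label{sec:high}

Throughout this section \(p>4\), so that \(\nu=p-2\) and \(Y=X_\alpha^\beta\).
We prove property (B).

\subsection{A spectral description of the norm}

For \(k>0\) and \(u\in X_\alpha\), put
\[
 \tau_k(u):=\norm{\one_{[e^k,\infty)}(S)u}_{X_\alpha}^2,\qquad
 \norm u_*^2:=\norm u_{X_\alpha}^2+\sup_{k\geq1}k^\beta\tau_k(u).
\]

\begin{lemma}\label{lem:equivalent}
The norms \(\norm\cdot_*\) and \(\norm\cdot_Y\) are equivalent.
\end{lemma}

\begin{proof}
This is clear for \(\alpha=\infty\), so let \(\alpha\in\R\). Write
\(u=\phi+qG\), and let \(k\geq1\).

Suppose first that \(\norm u_Y=1\). Define \(\chi_k\) by
\[
 \widehat{\chi_k}(\xi):=\frac{\pi}{\log(1+e^k)}\,
 \frac{\one_{|\xi|<e^k}}{1+|\xi|}.
\]
Then \(\chi_k(0)=1\) and \(\norm{\chi_k}_{H^{1/2}}\leq Ck^{-1/2}\). By
Lemma~\ref{lem:embed}, the number \(c_k:=\frac{\log2}\pi q-\phi^{(k)}(0)\)
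satisfies \(|c_k|\leq Ck^{(1-\beta)/2}\). The function
\[
 v:=\phi^{(k)}+c_k\chi_k+qG
\]
belongs to \(\Dom(S)\), and \(\norm{u-v}_{X_\alpha}\leq Ck^{-\beta/2}\). Its
regular part is bounded in \(H^{1/2}\) and has frequencies below \(e^k\).
Hence \(\norm{Sv}_2\leq Ce^{k/2}\), and
\[
 \tau_{2k}(u)^{1/2}\leq\norm{u-v}_{X_\alpha}+e^{-k}\norm{Sv}_2
 \leq Ck^{-\beta/2}.
\]

Conversely, suppose that \(\norm u_*=1\). Let \(\phi_v\) be the regular part of
\(v:=\one_{[0,e^k)}(S)u\). By \eqref{eq:norm} and \eqref{eq:domain},
\[
 \norm{\phi-\phi_v}_{H^{1/2}}\leq Ck^{-\beta/2},\qquad
 \norm{\phi_v}_{H^1}\leq C\norm{Sv}_2\leq Ce^{k/2}.
\]
Therefore
\(\int_{|\xi|\geq e^{2k}}|\xi||\widehat\phi|^2\dd\xi\leq Ck^{-\beta}+Ce^{-k}\).

In both directions, the tails with index between \(1\) and \(2\) are controlled
by \(\norm u_{X_\alpha}^2\).
\end{proof}

\subsection{The energy flux}

Let \(\norm{u_0}_*\leq R\), where \(R\geq1\). Fix \(n\), and write \(u=u_n\) for
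the solution of \eqref{eq:approx} on the interval \([0,T_R]\) of
Lemma~\ref{lem:uniform}. Constants may now depend on \(R\), but not on \(n\).
Note that \(\norm{u(0)}_*\leq R\). Since \(u\in C(\R;\Dom(S))\) and
\(\norm\psi_*\leq C\norm{S\psi}_2\), the function
\[
 N(t):=1+\sup_{0\leq s\leq t}\norm{u(s)}_*
\]
is finite and continuous. Let \(\mu_t\) be the spectral measure of \(S\)
associated with the vector \(S^{1/2}u(t)\). Its total mass is at most
\(4R^2\), and \(\tau_k(u(t))=\mu_t([e^k,\infty))\).

For \(k\geq1\), set \(\eps:=e^{-k}\), \(m(\xi):=\int_0^1e^{is\xi}\dd s\) and
\[
 \Delta_k(t):=\norm{u(t)}_{X_\alpha}^2-\norm{m(\eps S)u(t)}_{X_\alpha}^2,
 \qquad
 \gamma_k(t):=\int e^{-|k-\log\xi|}\dd\mu_t(\xi).
\]
The function \(1-|m(\xi)|^2\) is comparable to \(\min\{1,\xi^2\}\). Hence
\begin{equation}\label{eq:Delta}
 C^{-1}\tau_k(u(t))\leq\Delta_k(t)\leq C\bigl(\tau_{k/2}(u(t))+e^{-k}\bigr).
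\end{equation}

\begin{lemma}\label{lem:flux}
For \(k\geq1\) and \(0\leq t\leq T_R\),
\[
 \Delta_k(t)\leq\Delta_k(0)+\frac Ck
 +CN(t)^\nu k\int_0^t\bigl(\gamma_k(t')+e^{-k}\bigr)\dd t' .
\]
\end{lemma}

\begin{proof}
The operator \(S^{1/2}m(\eps S)\) has norm at most \(C\eps^{-1/2}\) on \(L^2\)
and commutes with \(e^{-itS}\). So \eqref{eq:uniform1} and \eqref{eq:uniform2}
give
\begin{equation}\label{eq:short}
 |\Delta_k(t)-\Delta_k(0)|\leq C\eps^{1/2}\qquad
 (0\leq t\leq\min\{\eps,T_R\}).
\end{equation}
We may thus assume \(t\geq\eps\). For a function \(f\) of time, write
\[
 f^\eps(t):=\frac1\eps\int_0^\eps f(t-s)\dd s .
\]
Then \(u^\eps\in C^1([\eps,T_R];\Dom(S))\),
\(\norm{u^\eps}_{X_\alpha}\leq2R\), and
\begin{equation}\label{eq:averaged}
 i\partial_tu^\eps=Su^\eps+F_n(u)^\eps,\qquad
 \partial_tu^\eps(t)=\frac{u(t)-u(t-\eps)}\eps .
\end{equation}

\smallskip
\noindent\emph{Step 1: comparison of energies.}
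Put \(d:=u^\eps(t)-m(\eps S)u(t)\). By \eqref{eq:uniform1},
\(\norm d_2\leq C\eps\). From \eqref{eq:averaged} and
\(Sm(\eps S)=i\eps^{-1}(1-e^{i\eps S})\) we get
\[
 Sd=\frac i\eps\bigl(e^{i\eps S}u(t)-u(t-\eps)\bigr)-F_n(u)^\eps(t).
\]
Hence \(\norm{Sd}_2\leq C\), and
\(\norm d_{X_\alpha}^2\leq\norm d_2\norm{Sd}_2\leq C\eps\). Also
\(\norm{u^\eps(t)-u(t)}_2\leq C\eps^{1/2}\) by \eqref{eq:uniform2}. In view of
\eqref{eq:ball},
\[
 \mathcal E_n(u(t))-\mathcal E_n(u^\eps(t))=\tfrac12\Delta_k(t)+O(\eps^{1/2}).
\]
Use this at the times \(\eps\) and \(t\). Together with \eqref{eq:short} and
the conservation of \(\mathcal E_n(u)\), it gives
\begin{equation}\label{eq:step1}
 \Delta_k(t)\leq\Delta_k(0)+C\eps^{1/2}
 +2\int_\eps^t\Bigl|\frac{\dd}{\dd t'}\mathcal E_n(u^\eps(t'))\Bigr|\dd t' .
\end{equation}

\smallskip
\noindent\emph{Step 2: the commutator.}
By \eqref{eq:averaged},
\[
 \frac{\dd}{\dd t}\mathcal E_n(u^\eps)
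 =\operatorname{Re}\langle\partial_tu^\eps,Su^\eps+F_n(u^\eps)\rangle
 =\operatorname{Re}\langle\partial_tu^\eps,F_n(u^\eps)-F_n(u)^\eps\rangle .
\]
Put \(w_s(t):=u(t-s)-u(t)\), and expand both \(F_n(u^\eps)\) and
\(F_n(u)^\eps\) around \(u(t)\). The constant and linear terms cancel. By
\eqref{eq:second} and Jensen's inequality,
\[
 |F_n(u^\eps)-F_n(u)^\eps|
 \leq\frac C\eps\int_0^\eps\bigl((1+|u|)^\nu|w_s|^2+|w_s|^p\bigr)\dd s .
\]
Since \(\partial_tu^\eps=-w_\eps/\eps\), Young's inequality bounds the integral
in \eqref{eq:step1} by
\begin{equation}\label{eq:step2}
 \frac C\eps\sup_{0<s\leq\eps}\int_\eps^t\!\!\int_\R
 \bigl((1+|u|)^\nu|w_s|^3+|w_s|^{p+1}\bigr)\dd x\dd t' .
\end{equation}

\smallskip
\noindent\emph{Step 3: the difference estimate.}
Fix \(0<s\leq\eps\). On \([\eps,t]\), the functions \(u\) and \(v=u(\cdot-s)\)
satisfy \eqref{eq:H1}--\eqref{eq:H3} with \(f_0=0\). By \eqref{eq:RK} and
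Lemma~\ref{lem:equivalent}, the constant in \eqref{eq:H1} depends only on
\(R\), and we can take \(K=CN(t)\). Moreover,
\(\eta^2=\norm{w_s(\eps)}_2^2\leq C\eps\). Applying \eqref{eq:N} with \(L=k\),
we bound \eqref{eq:step2} by
\[
 \frac C\eps\Bigl(N(t)^\nu k\sup_{0<s\leq\eps}
 \int_\eps^t\norm{w_s(t')}_2^2\dd t'+\frac\eps k+\eps^2\Bigr).
\]
Finally, \eqref{eq:uniform1} and the spectral theorem give
\[
 \norm{w_s(t')}_2^2
 \leq2\int\min\{\eps^2\xi^2,4\}\frac{\dd\mu_{t'}(\xi)}\xi+C\eps^2
 \leq C\eps\bigl(\gamma_k(t')+\eps\bigr).
\]
Since \(\eps^{1/2}\leq C/k\), the lemma follows from \eqref{eq:step1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let \(j\geq1\). We average the estimate of Lemma~\ref{lem:flux} over
\(k\in[j,2j]\); this removes the factor \(k\). Indeed, splitting the spectrum
at \(\xi=e^{j/2}\), we find for \(t'\leq t\) that
\[
 \frac1j\int_j^{2j}k\bigl(\gamma_k(t')+e^{-k}\bigr)\dd k
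 \leq C\bigl(\tau_{j/2}(u(t'))+e^{-j/2}\bigr)\leq CN(t)^2j^{-\beta}.
\]
The tail \(\tau_k\) is nonincreasing in \(k\). Hence \eqref{eq:Delta} and
\(\beta<1\) give
\[
\begin{split}
 \tau_{2j}(u(t))
 &\leq C\bigl(\tau_{j/2}(u(0))+j^{-1}\bigr)+CtN(t)^{\nu+2}j^{-\beta}\\
 &\leq Cj^{-\beta}\bigl(1+tN(t)^{p}\bigr).
\end{split}
\]
Multiply by \(j^\beta\), take the supremum over \(j\), and use
\(\norm{u(t)}_{X_\alpha}\leq2R\). We obtain a constant \(C_3\), independent of
\(n\), such that
\[
 N(t)^2\leq C_3\bigl(1+tN(t)^p\bigr),\qquad 0\leq t\leq T_R .
\]
As \(N\) is continuous, it follows that \(N(t)^2\leq2C_3\) for
\(0\leq t\leq\min\{T_R,\frac12(2C_3)^{-p/2}\}\). Negative times are handled by
time reversal. By Lemma~\ref{lem:equivalent}, this is property (B), and
Proposition~\ref{prop:local} gives the theorem.
\end{proof}

\end{document}
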